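\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\runin}[1]{\smallskip\noindent{\bfseries #1}}

\title{Approximation Schemes for Angle-Restricted\\ Steiner Arborescences among Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{flux tree} joins a set of terminals to a root by curves that never deviate by more than a fixed angle $\alpha$ from the direction of the root. Buchin, Speckmann, and Verbeek proposed short flux trees, and the special case of \emph{spiral trees}, as skeletons for flow maps. They gave a $2$-approximation for spiral trees, and hence a $2\sec(\alpha)$-approximation for flux trees. Their guarantee tolerates obstacles only if these are ``spiral monotone''.

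We give polynomial-time approximation schemes for both problems, and we allow polygonal obstacles of arbitrary shape. To this end we reduce the problems to the directed Steiner tree problem in a class of layered planar graphs, for which we develop an approximation scheme. The same method yields approximation schemes for rectilinear and Euclidean Steiner arborescences among polygonal obstacles.
\end{abstract}

\section{Introduction}\label{sec:intro}

A flow map with a single source is drawn as a tree that leads from the source to a number of destinations. The tree should be short, its branches should merge smoothly and not cross, and it should stay clear of important parts of the map. Buchin, Speckmann, and Verbeek~\cite{BSV} turned these requirements into a geometric optimization problem, and used it to produce maps automatically~\cite{InfoVis}. In this paper we show that their problem can be approximated arbitrarily well in polynomial time.

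We are given a \emph{root} $r$ at the origin and \emph{terminals} $t_1,\dots,t_n\neq r$. The \emph{restricting angle} $0<\alpha<\pi/2$ is a constant. A piecewise smooth path is \emph{angle-restricted} if at every point $p\ne r$ its direction is within an angle $\alpha$ of the direction from $p$ to $r$. A \emph{flux tree} is a tree of angle-restricted paths, directed towards $r$, that contains all terminals. The curves that keep an angle of exactly $\alpha$ are the left and right logarithmic spirals, which we simply call \emph{spirals}. A \emph{spiral tree} is a flux tree composed of spiral segments. In both cases we want to minimize the total length.

The input also contains \emph{obstacles}, which are pairwise disjoint simple polygons with $M$ vertices in total. A point is \emph{free} if it is not in the interior of an obstacle, and trees must consist of free points. We assume that $r$ does not touch an obstacle. For spiral trees we also assume that no terminal is a reflex vertex of an obstacle, since leaving such a vertex can take infinitely many spiral segments. We write $R$ for the largest distance from $r$ to a terminal, $\rho_0$ for the smallest distance from $r$ to a terminal or an obstacle, and $\Delta=R/\rho_0$. For integer coordinates, $\log\Delta$ is at most linear in their bit length. As in~\cite{BSV}, we compute with real numbers and assume that intersection points of spirals, circles, and lines can be found and compared in constant time each.

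\runin{Related work.}
Buchin \etal~\cite{BSV} prove that optimal flux trees and optimal spiral trees are NP-hard to compute for $\alpha=\pi/4$. Their main algorithm is a greedy sweep that takes $O(n\log n)$ time. It has approximation factor $2$ for spiral trees and $2\sec(\alpha)$ for flux trees. The factor $2$ persists among \emph{spiral monotone} obstacles, whose boundaries consist of two angle-restricted paths. For other obstacles the sweep does not achieve any constant factor. We are not aware of later improvements to these bounds.

More is known about \emph{rectilinear Steiner arborescences}, in which terminals in the first quadrant are joined to the origin by segments that point left or down. This problem is NP-hard as well~\cite{ShiSu}. Without obstacles there is a $2$-approximation by Rao \etal~\cite{Rao} and a polynomial-time approximation scheme (PTAS) by Lu and Ruan~\cite{LuRuan}, which Mielewczyk \etal~\cite{MPZ} extend to several roots. Ramnath~\cite{Ramnath} gives a $2$-approximation for rectangular obstacles; an example in~\cite{BSV} shows that it fails for L-shaped ones. A change of coordinates turns rectilinear arborescences into spiral trees, but it does not preserve length~\cite{BSV}.

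In undirected planar graphs the Steiner tree problem has a PTAS~\cite{BKM}. In directed planar graphs the best polynomial-time factor that we know of is $O(\log n)$, due to Friggstad and Mousavi~\cite{FM}. They add the paths of a separator to the solution and recurse, and so they pay again at each level of the recursion.

We also add separator paths to the solution, and we combine this with three known ideas. Our separators are the tripods that Pilipczuk and Siebertz~\cite{PS} and Dujmovi\'c \etal~\cite{DJMMUW} obtain from Sperner's lemma. We pay for them as in Mitchell's guillotine subdivisions~\cite{Mitchell}, where an added segment is charged to many nearby parts of the optimum that cannot be charged again. Finally, like Adamaszek and Wiese~\cite{AW}, we run a dynamic program over all regions of bounded complexity. The new ingredient is a rule for routing the legs of the tripods, depending on the optimum and on the earlier cuts, under which the charging works without straight cuts.

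\runin{Results and organization.}
Our main result is that, for every $0<\eps\le 1/2$, a $(1+\eps)$-approximation of the optimal flux tree or spiral tree among arbitrary obstacles can be computed deterministically in $((n+M+\log\Delta)/\eps)^{O(1/\eps)}$ time (Theorems~\ref{thm:flux} and~\ref{thm:spiral}). This improves the factors $2\sec(\alpha)$ and $2$ even when there are no obstacles, and it removes the restriction on their shape. The running time is far larger than that of the greedy sweep, so the result is of theoretical interest.

In Section~\ref{sec:round} we show how to round angle-restricted paths to a grid without entering an obstacle. In Section~\ref{sec:layered} we use this to reduce both problems to finding a cheapest arborescence in a \emph{layered graph}. Section~\ref{sec:ptas} contains the central step, a PTAS for layered graphs (Theorem~\ref{thm:layered}). In Section~\ref{sec:geo} we derive the main result and extend it to rectilinear and Euclidean Steiner arborescences among obstacles (Theorem~\ref{thm:rsa}).

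\section{Rounding angle-restricted paths}\label{sec:round}

Among obstacles, an arbitrarily small displacement of a node can destroy its connections. In this section we define a displacement that is always safe (Lemma~\ref{lem:cell}), and we show that the displaced points can be connected along a fixed grid (Lemma~\ref{lem:round}). A point $p$ \emph{reaches} $q$ if there is a free angle-restricted path from $p$ to $q$. A point $p\neq r$ is \emph{live} if it reaches $r$.

Let $\kappa=\sec(\alpha)$ and let $L(\cdot)$ denote length. An angle-restricted path $\gamma$ from $p$ to $q$ satisfies
\begin{equation}\label{eq:length}
|p|-|q|\;\le\;L(\gamma)\;\le\;\kappa\,(|p|-|q|).
\end{equation}
We call the right-hand side the \emph{spiral length} of $\gamma$. It equals $L(\gamma)$ if $\gamma$ consists of spiral segments.

\runin{Spiral coordinates.}
We use the change of coordinates from~\cite{BSV}, up to scaling. A point $p$ with polar angle $\phi\in\mathbb R$ gets the coordinates
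\[
u=\ln|p|+\phi\cot(\alpha),\qquad v=\ln|p|-\phi\cot(\alpha).
\]
The $(u,v)$-plane covers the plane without $r$, with period $(\tau,-\tau)$ where $\tau=2\pi\cot(\alpha)$. We lift all paths and obstacles to this cover. The spirals become the horizontal and vertical lines, and a path is angle-restricted if and only if neither $u$ nor $v$ increases along it. All definitions below are periodic and hence also make sense in the original plane.

A line has at most two points at which it makes the angle $\alpha$ with the direction to $r$. Following~\cite{BSV}, we cut the obstacle edges at these points. We call the parts \emph{pieces}. Both $u$ and $v$ are strictly monotone along a piece. So a piece is the graph of a continuous function of $u$ that is strictly increasing (a \emph{rising} piece) or strictly decreasing (a \emph{falling} piece). Pieces meet only at their endpoints. Exactly one side of a piece is free, and hence a free path cannot cross a piece in its relative interior.

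\runin{The grid.}
Let $\delta>0$. We draw both spirals through every terminal and through every endpoint of a piece, and we add $\lceil\tau/\delta\rceil$ evenly spaced spirals of each orientation. In the $(u,v)$-plane this gives a refined Hanan grid~\cite{Hanan} in which consecutive lines are at most $\delta$ apart. Its \emph{cells} are the half-open rectangles $[a,a')\times[b,b')$ between consecutive lines. The only grid point in such a cell is its \emph{corner} $(a,b)$.

Let $H$ be the graph formed by the rising pieces and the free parts of the grid lines, directed towards $r$. Its vertices are the free grid points and the points where a grid line meets a piece. For a live point $p$, let $K(p)$ be the set of points in the cell of $p$ that $p$ reaches in the $(u,v)$-plane.

Suppose that $p=(u_p,v_p)$ is a live point in the cell $Z=[a,a')\times[b,b')$ and is not its corner. A piece is \emph{active} if it contains a point of $Z$ other than the corner. Since pieces end at grid points, the $u$-range of an active piece contains $[a,a']$ and its $v$-range contains $[b,b']$. In particular, the active pieces are ordered from bottom to top over $(a,a')$. The \emph{floor} $f$ of $p$ is the highest active rising piece below $p$, and the \emph{ceiling} $g$ is the lowest active rising piece above $p$. If $p$ is on a piece, we regard it as lying on the free side. We set $f=-\infty$ or $g=+\infty$ if there is no such piece.

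\begin{lemma}\label{lem:cell}
With this notation,
\begin{equation}\label{eq:cell}
K(p)=\{(u,v): a\le u\le u_p,\ \max(b,f(u))\le v\le\min(v_p,g(u))\}.
\end{equation}
There is a point $p^-\in K(p)$ that minimizes both coordinates, and it is a vertex of $H$. Every point of $K(p)$ reaches $p^-$ by moving down to the graph of $\max(b,f)$ and following this graph to the left.
\end{lemma}

\begin{proof}
Let $\sigma$ be an active falling piece. An angle-restricted path from $p$ to $r$ stays in the region $u<a'$, $v<b'$, so it cannot pass around an endpoint of $\sigma$. If $p$ were strictly above $\sigma$, the path would have to cross $\sigma$. Since $p$ is live, it follows that $p$ lies below or on $\sigma$. In the latter case the path immediately moves below $\sigma$, so the lower side of $\sigma$ is free.

Let $S$ be the right-hand side of~\eqref{eq:cell}. Since $p$ lies on at most one piece, we have $f(u_p)<g(u_p)$ and thus $f<g$ on $(a,a')$. Let $u^*$ be the smallest $u\ge a$ with $g(u)\ge b$. The vertical section of $S$ at $u$ is nonempty exactly for $u^*\le u\le u_p$. If $u_p>a$ and $v_p>b$, then $S$ is the closure of a connected open set. Otherwise $S$ is a point or a segment on a side of $Z$. Unless $S=\{p\}$, the relative interior of $S$ meets no piece. For falling pieces this follows from the first paragraph, and for rising pieces from the choice of $f$ and $g$. Moreover, $S$ lies on the free side of the piece through $p$, if there is one. Hence $S$ is free near $p$, and therefore all of $S$ is free.

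The point $p$ reaches every point of $S$ by following the graph of $\min(v_p,g)$ to the left and then moving down. Conversely, a free angle-restricted path from $p$ that stays in $Z$ cannot cross $f$ or $g$. So $K(p)=S$. Both coordinates are minimized by $p^-=(u^*,\max(b,f(u^*)))$, and the stated path to $p^-$ lies in $S$. If $u^*=a$, then $p^-$ is the corner or the point $(a,f(a))$. If $u^*>a$, then $f(u^*)<g(u^*)=b$, so $p^-$ is the point where $g$ meets the line $v=b$. In all cases $p^-$ is a vertex of $H$.
\end{proof}

For a live grid point $p$ we have $K(p)=\{p\}$ and we set $p^-=p$. In particular, terminals do not move. Next we show that the map $p\mapsto p^-$ preserves reachability.

\begin{lemma}\label{lem:round}
Let $\gamma$ be a free angle-restricted path from $p$ to a live point $q$. Then $H$ contains a directed path $\gamma^-$ from $p^-$ to $q^-$ with the following property. For any points $x_0,x_1,\dots$ in this order on $\gamma^-$ there are points $z_0,z_1,\dots$, not necessarily distinct, in this order on $\gamma$ such that $x_i$ lies in the closure of the cell of $z_i$.
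\end{lemma}

\begin{proof}
All points of $\gamma$ are live, and $\gamma$ visits finitely many cells. If $x$ precedes $y$ on $\gamma$ and both are in the same cell, then $x^-\in K(y)\subseteq K(x)$ by Lemma~\ref{lem:cell}, and so $y^-=x^-$. Now let $Z=[a,a')\times[b,b')$ and $Y$ be consecutive cells on $\gamma$. Let $x$ be the last point of $\gamma$ in $Z$, and let $y\in Y$ be a point shortly after $x$. It suffices to find a path in $H$ from $x^-$ to $y^-$ inside the closure of $Y$, because we can concatenate these paths.

The definitions of $H$, $K(\cdot)$, and $x^-$ are symmetric in $u$ and $v$, so we may assume that $u$ drops below $a$ at $x$. Then $x=(a,v_x)$, and $Y$ has $u$-range $[a_Y,a)$ and a corner $(a_Y,b_Y)$ with $b_Y\le b$. All choices of $y$ close to $x$ lie on the same side of every piece that is active for $Y$. Hence they have the same floor $f$ and ceiling $g$. Consider the set
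\[
S=\{(u,v): a_Y\le u\le a,\ \max(b_Y,f(u))\le v\le\min(v_x,g(u))\},
\]
which contains $x$ by continuity. For $z\in S$, the coordinatewise minimum of $z$ and $y$ lies in $K(y)$, by~\eqref{eq:cell} and the monotonicity of $f$ and $g$. It tends to $z$ as $y$ tends to $x$. Since the free space is closed, $S$ is free.

We claim that $x^-\in S$. The set $K(x)$ is a free vertical segment from $x$ down to $x^-=(a,v')$, where $v'\ge b\ge b_Y$. So we only need to exclude that $v'<f(a)$. In that case $b<f(a)\le v_x<b'$, so $z=(a,f(a))$ is not a grid point and lies in the relative interior of $f$. The points just below $z$ are in $K(x)$. Slightly to the left of $z$, the points just above $f$ are in $S$. Hence both sides of $f$ are free, a contradiction.

From $x^-$ we move down the grid line $u=a$ to the graph of $\max(b_Y,f)$, and we follow this graph to $y^-$. This path lies in $S$ and uses only grid lines and rising pieces, so it is a path in $H$.
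\end{proof}

We also need that cells are small in the original plane. Let $x$ and $z$ lie in the closure of one cell, with $|x|,|z|\le R$. Join both points to their coordinatewise minimum by spiral segments, ignoring the obstacles. The logarithm of the distance to $r$ equals $(u+v)/2$, so it drops by at most $\delta$ on the two paths together. Using~\eqref{eq:length} we get
\begin{equation}\label{eq:small}
\bigl||x|-|z|\bigr|\le\delta R\qquad\text{and}\qquad |x-z|\le\kappa\delta R .
\end{equation}

\section{Reduction to layered graphs}\label{sec:layered}

In this section we construct two plane graphs of polynomial size, $G_0$ for spiral trees and $G_1$ for flux trees. We show that they contain near-optimal solutions, and then we isolate the properties of these graphs that our algorithm needs. An \emph{arborescence} in a directed graph is a tree that is directed towards $r$ and contains all terminals.

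Let $0<\eps\le1/2$ and $\eta=\min(\alpha/2,\eps\cot(\alpha))$. We draw a ray from $r$ through every obstacle vertex, and we add $O(1/\eta)$ rays so that consecutive rays form an angle of at most $\eta$. The obstacle edges cut the wedges between the rays into convex parts. We call the closures of the free parts \emph{sectors}, and we denote their number by $k$. We set
\[
\delta=\frac{\eps}{\kappa nk},\qquad \rho=\min\Bigl(\frac{\rho_0}{2},\frac{\eps R}{\kappa n}\Bigr),\qquad A=\{p:\rho\le|p|\le R\}.
\]
The graph $G_0$ consists of the part of $H$ in the annulus $A$, subdivided by the rays and the boundary of $A$, together with a right spiral from every vertex on the inner circle to $r$. Every arc of $G_0$ in $A$ lies in a sector. To obtain $G_1$, we add all free angle-restricted straight segments between two vertices of $G_0$ in $A$. We merge overlapping segments and turn crossings into vertices.

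Inside $A$, any two of the spirals, segments, and rays have $O(\log(R/\rho))$ isolated points in common. Hence both graphs can be constructed in time polynomial in $n$, $M$, $1/\eps$, and $\log\Delta$.

\begin{lemma}\label{lem:graph}
Let $T$ be a flux tree. Then $G_1$ contains an arborescence of length at most $(1+8\eps)L(T)$. If $T$ is a spiral tree, then $G_0$ contains an arborescence of spiral length at most $(1+3\eps)L(T)$.
\end{lemma}

\begin{proof}
We may assume that all leaves of $T$ are terminals. Note that $L(T)\ge R$. We cut $T\cap A$ at the terminals and the branching nodes into at most $2n$ paths. We replace each path $\gamma$, from $p$ to $q$, by the part in $A$ of the path $\gamma^-$ of Lemma~\ref{lem:round}. Terminals do not move and $|q^-|\le|q|$, so the new paths connect every terminal to the inner circle. At most $n$ spirals, of total length at most $n\kappa\rho\le\eps R$, complete the connections to $r$. The union of all these paths contains an arborescence.

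If $T$ is a spiral tree, then by~\eqref{eq:small} the spiral length of $\gamma^-$ is at most $\kappa(|p|-|q|+\delta R)=L(\gamma)+\kappa\delta R$. The total is at most $L(T)+2n\kappa\delta R+\eps R\le(1+3\eps)L(T)$.

For a general flux tree we shorten each path $\gamma^-\cap A$ within $G_1$. Let $x_0$ be its first vertex. If $x_i$ is not its last vertex, choose a sector that contains the arc after $x_i$, and let $x_{i+1}$ be the last vertex of the path in this sector. No sector is chosen twice, so there are at most $k$ steps.

We claim that $G_1$ has a path from $x_i$ to $x_{i+1}$ of length at most $(1+\eps)|x_i-x_{i+1}|$. The segment $x_ix_{i+1}$ is free, since sectors are convex. If it is angle-restricted, we are done. Otherwise its angle with the direction to $r$ exceeds $\alpha$ somewhere, and hence it exceeds $\alpha-\eta$ everywhere. This gives $|x_i|-|x_{i+1}|\le\cos(\alpha-\eta)\,|x_i-x_{i+1}|$. Since $\kappa\cos(\alpha-\eta)\le1+\eta\tan(\alpha)\le1+\eps$, the part of $\gamma^-$ between the two points is short enough by~\eqref{eq:length}.

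By Lemma~\ref{lem:round} and~\eqref{eq:small} we have $\sum_i|x_i-x_{i+1}|\le L(\gamma)+2k\kappa\delta R=L(\gamma)+2\eps R/n$. So the total length is at most $(1+\eps)(L(T)+4\eps R)+\eps R\le(1+8\eps)L(T)$.
\end{proof}

\runin{Layered graphs.}
Let $G$ be a simple directed graph with arc weights. Suppose that its vertices are partitioned into linearly ordered \emph{layers} $V_0=\{r\},V_1,\dots,V_s$. For any $\kappa\ge1$, we say that $G$ is \emph{$\kappa$-layered} if the following conditions hold.
\begin{enumerate}\itemsep0pt
\item[(i)] Every arc leads from a layer $V_i$ to $V_{i-1}$, and every vertex other than $r$ has an outgoing arc.
\item[(ii)] For each $i\ge1$ there is a $d_i>0$ such that all arcs leaving $V_i$ have their weight in $[d_i,\kappa d_i]$.
\item[(iii)] The undirected graph $\Gamma$ that consists of the arcs of $G$ and of an edge between any two consecutive vertices of a layer is planar.
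\end{enumerate}

\begin{lemma}\label{lem:layers}
Let $G_0$ or $G_1$ be weighted by length or by spiral length, and assume that it contains an arborescence. Then finding a cheapest arborescence reduces in polynomial time, preserving weights, to the same problem in a $\sec(\alpha)$-layered graph.
\end{lemma}

\begin{proof}
Delete all vertices that have no path to $r$. Draw a circle centered at $r$ through every remaining vertex, and subdivide the arcs where they cross these circles. The vertices on one circle, in radial order, form a layer. Of parallel arcs keep a cheapest one. The distance to $r$ decreases strictly along every arc, which gives~(i). Condition~(ii) follows from~\eqref{eq:length}, where $d_i$ is the difference of consecutive radii. For~(iii), draw the additional edges along the circles.
\end{proof}

\section{Computing arborescences in layered graphs}\label{sec:ptas}

In this section $G$ is an arbitrary $\kappa$-layered graph with $N$ vertices, some of which are terminals. Let $m=\lceil3\kappa/\eps\rceil$. We first cut $G$ at the layers in which a solution has fewer than $m$ vertices. Then we describe a dynamic program for the parts in between, and finally we bound the cost of the solution that it finds.

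\subsection{Labelings and bands}\label{sec:bands}

A \emph{labeling} assigns to each vertex other than $r$ either one of its outgoing arcs or the symbol $\bot$. In the first case the vertex is \emph{used} and \emph{chooses} that arc. The root always counts as used. A labeling is \emph{feasible} if all terminals are used and every chosen arc ends at a used vertex. Its \emph{cost} is the total weight of the chosen arcs. Because $G$ is acyclic, feasible labelings correspond exactly to arborescences. So connectivity is a local condition.

A labeled layer is \emph{light} if it has fewer than $m$ used vertices. We add an empty layer $V_{s+1}$, so that both $V_0$ and $V_{s+1}$ are always light. Two labeled light layers $V_i$ and $V_j$ with $i<j$ define a \emph{band}, which consists of the layers $V_{i+1},\dots,V_{j-1}$. A \emph{filling} is a labeling of the band such that, together with the given labels, all terminals in $V_{i+1},\dots,V_j$ are used and all arcs chosen in these layers end at used vertices. Its cost counts only the arcs chosen in the band. A filling is \emph{heavy} if it uses at least $m$ vertices in every layer of the band. Our goal is to find a filling that costs little more than the cheapest heavy one. For $j=i+1$ there is only the empty labeling to check. So we fix a band with $j>i+1$, and we may assume that the terminals in $V_j$ are used.

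We delete the layers $V_j,\dots,V_s$ from $\Gamma$, contract the connected set $V_0\cup\dots\cup V_i$ to a vertex $o$, and remove loops and parallel edges. In a face incident to $o$ we attach a triangle $oo'o''$ with two new vertices, and we make this triangle the outer face. Then we add edges to obtain a simple plane triangulation $\Gamma^*$. The \emph{dummy} vertices $o,o',o''$ always have the label $\bot$ and take part in no condition.

Every condition on a filling now concerns either a single vertex of the band or the two ends of an edge of $\Gamma^*$. Indeed, the conditions that involve $V_i$ or $V_j$ only restrict the labels of individual vertices in $V_{i+1}$ or $V_{j-1}$. A labeling of a set of vertices is \emph{consistent} if it satisfies all conditions that concern only these vertices.

\subsection{Dynamic programming over windows}\label{sec:dp}

For every vertex of the band we fix an arbitrary outgoing arc, its \emph{default arc}. A \emph{strand} is a labeled path in $\Gamma^*$ of one of the following two types.
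\begin{description}\itemsep0pt
\item[Row.] A sequence of consecutive vertices of one layer of the band, at most $2m$ of which are used. A single dummy vertex is also a row.
\item[Descent.] A path $z_1,\dots,z_t$ in the band that follows default arcs, labeled as follows for some $h\in\{1,\dots,t\}$. The vertices before $z_h$ choose their default arcs, the label of $z_h$ is arbitrary, and the vertices after $z_h$ are unused.
\end{description}
Every subpath of a strand is a strand. A strand is determined by its type, its ends, and the positions and labels of $O(m)$ vertices, so there are $N^{O(m)}$ strands. A \emph{window} is a consistently labeled simple cycle of $\Gamma^*$ that can be cut, by removing edges, into at most $12$ strands. There are $N^{O(m)}$ windows, and the outer triangle $C_0$ is one of them.

A \emph{tripod} in a window $C$ consists of a face $x_1x_2x_3$ inside $C$ and three vertex-disjoint paths $Q_1,Q_2,Q_3$, where $Q_c$ leads from $x_c$ to a vertex $y_c$ of $C$. The \emph{leg} $Q_c-y_c$ must lie strictly inside $C$, and it is labeled in such a way that it consists of at most two strands. A leg is empty if $x_c=y_c$. There are $N^{O(m)}$ tripods.

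Taking indices modulo $3$, consider the path on $C$ from $y_c$ to $y_{c+1}$ that avoids $y_{c+2}$. Unless this path is the edge $x_cx_{c+1}$, it forms a simple cycle with $Q_c$, $Q_{c+1}$, and that edge. We call these at most three labeled cycles the \emph{children} of $C$. Together with the face $x_1x_2x_3$ they subdivide the inside of $C$. The tripod is \emph{valid} if the labels on $C$ and on the legs are jointly consistent and all children are windows. We define
\begin{equation}\label{eq:dp}
F(C)=\min_{\text{valid tripods in }C}\Bigl(\text{cost of the labels on the legs}+\sum_{\text{children }C'}F(C')\Bigr),
\end{equation}
where the minimum of the empty set is $\infty$. A child encloses fewer faces than $C$, so $F$ is well defined. If $C$ encloses a single face, then its only tripod has empty legs and no children, and $F(C)=0$.

\begin{lemma}\label{lem:sound}
In $N^{O(m)}$ time we can compute $F(C_0)$ and, if it is finite, a filling of cost $F(C_0)$.
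\end{lemma}

\begin{proof}
We evaluate~\eqref{eq:dp} for all windows, in the order of the number of enclosed faces. We show by induction that, if $F(C)$ is finite, the labels of $C$ extend consistently to the vertices inside $C$ at cost $F(C)$. Take an optimal tripod and the extensions for its children. Every vertex strictly inside $C$ lies on a leg or strictly inside exactly one child, so it is labeled and paid for once. A condition that concerns only vertices of $C$ and of the legs holds because the tripod is valid. Any other condition concerns a vertex strictly inside a child. By planarity all neighbors of this vertex lie on or inside that child, so the condition holds by induction.
\end{proof}

\subsection{Approximation factor}\label{sec:factor}

We now modify a heavy filling until it can be decomposed by valid tripods. We use Sperner's lemma in the following form. \emph{Let a simple cycle in a plane triangulation be partitioned into three nonempty paths with colors $1$, $2$, and $3$. However the vertices inside the cycle are colored with these colors, some face inside the cycle has all three colors.} The way in which this lemma keeps the number of strands bounded is taken from~\cite{DJMMUW,PS}.

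\begin{lemma}\label{lem:structure}
If the band has a heavy filling $\lambda$ of cost $W$, then $F(C_0)\le(1+3\kappa/m)\,W$.
\end{lemma}

\begin{proof}
Since $\lambda$ is heavy, we can partition every layer of the band into \emph{blocks} of consecutive vertices such that $\lambda$ uses between $m$ and $2m$ vertices in each block. The blocks stay fixed throughout the proof.

We maintain a filling $\lambda'$ and a set of \emph{pending} windows with disjoint interiors. The pending windows are labeled according to $\lambda'$, and $\lambda'$ agrees with $\lambda$ strictly inside them. Initially $\lambda'=\lambda$ and only $C_0$ is pending. In each step we take a pending window $C$, change $\lambda'$ strictly inside $C$, and replace $C$ by its children for a valid tripod. The labels on windows and tripods from earlier steps are therefore never changed.

\runin{Finding the tripod.}
A block is \emph{intact} if all its vertices lie strictly inside $C$. We give every vertex strictly inside $C$ a pointer to a neighbor in $\Gamma^*$.
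\begin{itemize}\itemsep0pt
\item A vertex of an intact block points along its default arc. For a vertex of $V_{i+1}$ this arc leads to $o$.
\item In a block that is not intact, consider a maximal subpath strictly inside $C$. The block is a path in $\Gamma^*$, so one end of this subpath is adjacent, within the block, to a vertex of $C$. We fix one such vertex of $C$ and let all vertices of the subpath point along the block towards it.
\end{itemize}
If we follow the pointers from any vertex, we first descend through intact blocks and then move within a single block. Either part can be empty. Since $o$ is not strictly inside $C$, we end at a vertex of $C$.

We partition $C$ into three nonempty paths $P_1,P_2,P_3$ of at most four strands each. (If $C$ has fewer than three strands, we first split strands.) A vertex on or inside $C$ gets color $c$ if it lies on $P_c$ or if its pointers lead to $P_c$. Sperner's lemma gives a face $x_1x_2x_3$ inside $C$ in which $x_c$ has color $c$. Let $Q_c$ be the pointer path from $x_c$ to $C$. All vertices of $Q_c$ have color $c$, so the three paths are vertex-disjoint.

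\runin{Making the tripod valid.}
Each leg consists of a path $z_1,\dots,z_t$ of vertices in intact blocks, followed by a subpath of one block. The second part has at most $2m$ used vertices, so it is a row or empty. If the first part contains a used vertex, let $z_h$ be the last one, and let $z_1,\dots,z_{h-1}$ choose their default arcs. Now the first part is a descent or empty. No used vertex has become unused, and every newly chosen arc ends at a used vertex. Hence $\lambda'$ is still a filling.

The child between $Q_c$ and $Q_{c+1}$ consists of two legs, a subpath of $P_c$, and a subpath of $P_{c+1}$. These are at most $2+2+4+4=12$ strands. All labels come from the filling $\lambda'$ and are thus consistent. So the tripod is valid. We have changed labels only on the legs, so $\lambda'$ agrees with $\lambda$ strictly inside the children.

\runin{The cost.}
Each step reduces the number of faces in pending windows, so the process ends. At that point every vertex of the band lies on exactly one leg. Hence $F(C_0)$ is at most the final cost of $\lambda'$.

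Relabeling a vertex of $V_\ell$ increases the cost by at most $\kappa d_\ell$. We charge this amount to the block of the vertex, which is intact at that moment. A descent has at most one vertex per layer, so in one step a block is charged at most $3\kappa d_\ell$. After that step the block contains a vertex of a leg. This vertex is never again strictly inside a pending window, so the block is never intact again and receives no further charge. On the other hand, the arcs that $\lambda$ chooses in the block have total weight at least $md_\ell$. Summing over all blocks, the cost increases by at most $(3\kappa/m)\,W$.
\end{proof}

\begin{theorem}\label{thm:layered}
In a $\kappa$-layered graph with $N$ vertices, a $(1+\eps)$-approximation of the cheapest arborescence can be computed in $N^{O(\kappa/\eps)}$ time.
\end{theorem}

\begin{proof}
We build an acyclic graph whose nodes are the $N^{O(m)}$ labeled light layers. For any two nodes in layers $V_i$ and $V_j$ with $i<j$, we look for a filling of their band, directly if $j=i+1$ and by Lemma~\ref{lem:sound} otherwise. If we find one, we add an edge from the second node to the first. Its weight is the cost of the filling plus the cost of the labels of $V_j$. Every path from $V_{s+1}$ to $V_0$ yields a feasible labeling whose cost is the weight of the path. We return the labeling of a shortest path.

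Now consider an optimal labeling. Between any two consecutive light layers it forms a heavy filling. By Lemma~\ref{lem:structure}, its light layers therefore form a path whose weight is at most $1+3\kappa/m\le1+\eps$ times the optimum.
\end{proof}

\section{Approximation schemes among obstacles}\label{sec:geo}

We now return to the geometric problems. We first combine the previous sections to prove our main result, and then we describe the changes that are needed for rectilinear and Euclidean Steiner arborescences.

\subsection{Flux trees and spiral trees}\label{sec:main}

\begin{theorem}\label{thm:flux}
Let $0<\eps\le1/2$. Among arbitrary polygonal obstacles, we can decide whether a flux tree exists and, if so, compute a crossing-free $(1+\eps)$-approximation of the optimal flux tree in $((n+M+\log\Delta)/\eps)^{O(1/\eps)}$ time.
\end{theorem}

\begin{proof}
We construct $G_1$ with $\eps'=\eps/10$ in place of $\eps$. If some terminal has no path to $r$ in $G_1$, then by Lemma~\ref{lem:graph} there is no flux tree. Otherwise we apply Lemma~\ref{lem:layers} and Theorem~\ref{thm:layered}, again with $\eps'$. The result is an arborescence in a plane graph whose arcs are free and angle-restricted, so it is a crossing-free flux tree. Its length is at most $(1+\eps')(1+8\eps')\le1+\eps$ times the length of any flux tree. The layered graph has size polynomial in $n$, $M$, $1/\eps$, and $\log\Delta$, which gives the running time.
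\end{proof}

For spiral trees one more step is needed, because an arborescence in $G_0$ can run along rising pieces. We replace such arcs by \emph{staircases} of alternating left and right spirals.

\begin{lemma}\label{lem:stairs}
An arborescence in $G_0$ whose leaves are terminals can be turned into a crossing-free spiral tree without increasing its spiral length.
\end{lemma}

\begin{proof}
We work in the $(u,v)$-plane. Let $e$ be an arc of the arborescence on a rising piece $\sigma$. By symmetry we assume that the free side of $\sigma$ is the lower one. We divide $e$ into short parts and replace each part by a step down followed by a step to the left. This staircase has the same spiral length as $e$. It lies on the free side of $\sigma$, inside the bounding box of $e$, and as close to $e$ as we like.

A sufficiently fine staircase is therefore free, unless another piece shares an endpoint $z$ with $e$ and enters the interior of the bounding box on the free side of $\sigma$. In that case the free space near $z$ lies between two rising pieces in the same quadrant at $z$. Then $z$ is a reflex obstacle vertex, and no free angle-restricted path passes through it. So $z$ would have to be a terminal or the root, contrary to our assumptions.

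After all replacements we have finitely many free spiral segments that connect every terminal to $r$. We form their arrangement and keep one outgoing arc at every vertex other than $r$.
\end{proof}

In a narrow corridor every spiral tree needs many steps, and their number is not bounded in terms of $n$ and $M$. For this reason the algorithm in~\cite{BSV} returns an implicit description of its tree. We do the same, and represent each staircase by the part of the obstacle boundary that it follows.

\begin{theorem}\label{thm:spiral}
Let $0<\eps\le1/2$. Among arbitrary polygonal obstacles, we can decide whether a spiral tree exists and, if so, compute a crossing-free $(1+\eps)$-approximation of the optimal spiral tree, with implicit staircases, in $((n+M+\log\Delta)/\eps)^{O(1/\eps)}$ time.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:flux} with the graph $G_0$, weighted by spiral length. Then we remove all branches without terminals and apply Lemma~\ref{lem:stairs}.
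\end{proof}

Without obstacles there are no staircases, and the running time improves to $(n/\eps)^{O(1/\eps)}$. To see this, set aside the terminals within distance $\eps R/(\kappa n)$ of $r$. The remaining instance has $\Delta\le\kappa n/\eps$. Afterwards, connect each terminal that was set aside along a spiral until it meets the tree. This adds at most $\eps R$ to the length.

\subsection{Rectilinear and Euclidean Steiner arborescences}\label{sec:rsa}

Let $(u,v)$ now be the Cartesian coordinates, and let the terminals lie in the first quadrant. A \emph{Euclidean Steiner arborescence} joins the terminals to the origin by free paths along which neither coordinate increases. In the rectilinear case the paths must consist of horizontal and vertical segments. We make the same assumptions on the input as for flux trees and spiral trees, respectively.

\begin{theorem}\label{thm:rsa}
Let $0<\eps\le1/2$. Among arbitrary polygonal obstacles, a $(1+\eps)$-approximation of the optimal Euclidean Steiner arborescence can be computed in $((n+M)/\eps)^{O(1/\eps)}$ time, if one exists. The same holds for rectilinear Steiner arborescences, with implicit staircases.
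\end{theorem}

\begin{proof}
Let $R$ be the largest value of $u+v$ at a terminal, so that every solution has length at least $R/\sqrt2$. The vertical lines through the obstacle vertices cut the free space into $k$ convex sectors. Let $\delta=\eps R/(8nk)$. The grid consists of the axis-parallel lines through the terminals, the obstacle vertices, and the points of $\delta\mathbb Z^2$. The pieces are the obstacle edges that are not axis-parallel.

Lemmas~\ref{lem:cell} and~\ref{lem:round} remain valid, with two additional observations in the proof of Lemma~\ref{lem:cell}. First, the root is now a grid point, with $r^-=r$, and its coordinates are at most those of the corner of $Z$. This corner lies strictly below every active falling piece, so a path to $r$ that starts above such a piece still has to cross it. Second, an axis-parallel obstacle edge avoids the interior of $Z$. If it contains a point of $Z$ other than the corner, then it contains the entire side of $Z$ through that point, and this side is free. Lemma~\ref{lem:stairs} also remains valid, since a staircase may run along an axis-parallel edge.

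Let $G_0$ be the part of $H$ in $[0,R]^2$. As in Lemma~\ref{lem:graph}, we cut a given solution into at most $2n$ paths and round each of them. In the rectilinear case the weight of an arc is the amount by which $u+v$ drops along it. Rounding adds at most $2\delta$ to the weight of each path. In the Euclidean case we add to $G_0$ all free segments between its vertices along which neither coordinate increases, we turn crossings into vertices, and we weight the arcs by length. All segments $x_ix_{i+1}$ in the proof of Lemma~\ref{lem:graph} are now available, so rounding adds at most $2\sqrt2\,k\delta$ to each path. In both cases the total increase is at most $\eps R/\sqrt2$.

Finally, we construct layers as in Lemma~\ref{lem:layers}, using the lines on which $u+v$ is constant instead of circles. The graph is $1$-layered in the rectilinear case and $\sqrt2$-layered in the Euclidean case. The claim follows from Theorem~\ref{thm:layered} after scaling $\eps$ by a constant.
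\end{proof}

\end{document}
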